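\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Corollary}[Definition]{Corollary}
\newtheorem{Theorem}[Definition]{Theorem}
\theoremstyle{definition}
\newtheorem{Example}[Definition]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hw}{\widehat{w}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Uniform Polynomial Approximation\\ in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The uniform exponent $\hw_n(\xi)$ measures how small a polynomial of degree at most $n$ can be made at $\xi$ for every large bound on its height. The box principle gives $\hw_n(\xi)\ge n$, and Roy discovered that this inequality can be strict for $n=2$. In this article we treat the higher degrees for power series over a finite field of characteristic $p$. We show that the inequality can be strict for every $n\ge2$, with the possible exception of $n=3$ for $p\le3$. If $n\ge5$, or if $n\ge 3$ and $p\ge5$, this even happens for algebraic power series. For infinitely many $n$ we also determine $\hw_n$ for an explicit algebraic series, and find that it exceeds $n$ by a fixed proportion of $n$.
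\end{abstract}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

A basic task of Diophantine approximation is to find integer polynomials which are small at a given real number $\xi$. For every large $H$ the box principle provides a polynomial of degree at most $n$ and height at most $H$ whose value at $\xi$ is $O(H^{-n})$. Davenport and Schmidt \cite{DS} proved that no exponent larger than $2n-1$ can be reached for \emph{every} large $H$, unless $\xi$ is algebraic of degree at most $n$. For a long time $n$ was expected to be the true limit. Roy \cite{Roy} refuted this for $n=2$, and Bugeaud and Laurent \cite{BL} extended his examples to Sturmian continued fractions. For $n\ge3$ the upper bound was later lowered in \cite{BS} and \cite{Poels}, but these works leave open whether the exponent $n$ can be exceeded at all; see also the survey \cite{Bu}. There is a parallel theory for power series over a finite field, whose exponents were studied by Bell and Bugeaud \cite{BB}. The same question arises there, and we know of no example in the literature with $n\ge3$. In the present article we answer the question for power series.

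To state it precisely let $\Fq$ be a finite field of characteristic $p$, and give $\Fq((1/t))$ the absolute value with $|t|=q$. The \emph{height} $H(P)$ of $P\in\Fq[t][X]$ is the largest absolute value of a coefficient. Let $\xi\in\Fq((1/t))$ not be algebraic of degree at most $n$ over $\Fq(t)$. Its \emph{uniform exponent} $\hw_n(\xi)$ is the supremum of all $w$ such that for every sufficiently large $H$ there is a non-zero $P\in\Fq[t][X]$ with
\[
\deg_XP\le n\,,\qquad H(P)\le H\,,\qquad |P(\xi)|\le H^{-w}\,.
\]
One always has $\hw_n(\xi)\ge n$. The question is for which $n$ this inequality can be strict.

We show that for every $n\ge2$ there are uncountably many transcendental $\xi$ with $\hw_n(\xi)>n$, except possibly when $n=3$ and $p\in\{2,3\}$ (\ref{ThmAll}). So the answer is complete for $p\ge5$. If $n\ge5$, or if $n\ge3$ and $p\ge5$, there are also infinitely many \emph{algebraic} $\xi$ with this property (\ref{ThmMain}). For instance in characteristic $7$
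\[
\hw_3\bigl((1+1/t)^{-17/48}\bigr)\;\ge\;3+\tfrac{2}{21}\,;
\]
see \ref{Ex7}. This has no counterpart for real algebraic numbers, whose exponent is $n$ by Schmidt's subspace theorem \cite{Schmidt}. It is also of a different nature than Mahler's counterexample \cite{Mahler} to the analog of Roth's theorem, which needs good approximations only at a sparse sequence of heights.

We further show that the excess over $n$ can grow linearly. For every even $\ell\ge4$ we exhibit an algebraic series with
\[
\hw_n(\xi)=p^{\ell-1}\qquad\text{for}\qquad n=\frac{p^\ell+p^{\ell-1}-p^{\ell-2}+1}{p+1}
\]
(\ref{ThmLinear}). The ratio $\hw_n(\xi)/n$ tends to $1+\frac{1}{p^2+p-1}$, which is $\frac65$ for $p=2$. Hence for power series no bound of the Davenport--Schmidt type can have the form $(1+o(1))\,n$; see \ref{CorLinear}.

Our main examples are binomial series $(1+1/t)^\omega$ with $\omega\in\Z_p$. For rational $\omega$ their approximation by rational functions was studied by Osgood \cite{Osgood}, Voloch \cite{Voloch} and de Mathan \cite{dM}. Like these authors we obtain good approximations from the Frobenius map. We choose $\omega$ so that there is a sequence of approximating binomials in which consecutive members have a constant resultant (\ref{PropBinomial}). Sequences of quadratic polynomials with bounded resultants are familiar from \cite{Roy} and \cite{BL}. What binomials add is that the degrees may alternate between two almost arbitrary values $d$ and $d'$. The gap between two consecutive heights is then filled by multiplying with a polynomial from the box principle, and this beats the exponent $n$ as soon as $d,d'\le n$ and $d+d'\ge n+2$ (\ref{PropChain}). For even $n$ transcendental examples can also be had from powers of the quadratic polynomials of \cite{BL}; see Section~\ref{SectEven}. So the binomials are needed for odd $n$, for the algebraic examples, and for the linear excess. Since they depend on the Frobenius map, they give no information about real numbers. The proofs below are self-contained.

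\subsection*{Notation}

Throughout we use the following symbols.

\medskip
\noindent
\begin{tabular}{@{}p{0.27\textwidth}@{}p{0.73\textwidth}@{}}
$\Fq$ & a finite field of characteristic $p$,\\
$K=\Fq(t)$ & the rational function field; ``algebraic'' means algebraic over $K$,\\
$x=1/t$, \ $u=1+x$ & a uniformizer at infinity and the associated principal unit,\\
$\cO=\Fq[[x]]$ & the valuation ring of $\Fq((1/t))$,\\
$v$ & the $x$-adic valuation, so that $|f|=q^{-v(f)}$,\\
$|\cdot|_p$ & the absolute value on $\Z_p$ with $|p|_p=1/p$,\\
$V(n,h)$ & the space of all $F\in\Fq[x,X]$ with $\deg_XF\le n$ and $\deg_xF\le h$.
\end{tabular}

\medskip
\noindent
The monomials $X^ju^m$ with $0\le j\le n$ and $0\le m\le h$ form a basis of $V(n,h)$. For $F\in V(n,h)$ and $\xi\in\cO$ we write $F(\xi)\in\cO$ for the result of substituting $X=\xi$.

\section{The uniform exponent}

All our series lie in $\cO$. For them the uniform exponent can be read off from orders of vanishing.

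\begin{Definition}
Let $n,h\ge0$ be integers, and let $\xi\in\cO$ not be algebraic of degree at most $n$. We set
\[
\mu_n(h)\;:=\;\max\bigl\{\,v(F(\xi)):\ 0\ne F\in V(n,h)\,\bigr\}\,.
\]
\end{Definition}

\begin{Lemma}\label{LemmaMu}
One has $\mu_n(h)\ge(n+1)h$ and
\[
\hw_n(\xi)+1\;=\;\liminf_{h\to\infty}\frac{\mu_n(h)}{h}\,.
\]
\end{Lemma}

\begin{proof}
The space $V(n,h)$ has dimension $(n+1)(h+1)$. So the linear map $F\mapsto F(\xi)$ from $V(n,h)$ to $\cO/x^{(n+1)h}\cO$ has a non-zero kernel. This is the first assertion.

Let $q^h\le H<q^{h+1}$. Then $P\mapsto x^hP$ is a bijection from the set of $P\in\Fq[t][X]$ with $\deg_XP\le n$ and $H(P)\le H$ onto $V(n,h)$. Hence the least value of $|P(\xi)|$ for non-zero $P$ in this set is $q^{h-\mu_n(h)}$, and the second assertion follows.
\end{proof}

\section{Chains of polynomials}

Two curves of bidegrees $(d,h)$ and $(d',h')$ on $\PP^1\times\PP^1$ have intersection number $dh'+d'h$. The following notion is modeled on a sequence of curves in which each one meets the next only at the point $(x,X)=(0,\xi(0))$, along the branch $X=\xi$.

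\begin{Definition}[Chain]\label{DefChain}
A \emph{chain} for $\xi\in\cO$ consists of positive integers $d_i,h_i$ and non-zero polynomials $F_i\in V(d_i,h_i)$ for $i\ge0$ such that
\begin{enumerate}
\item the $h_i$ increase strictly and the ratios $h_{i+1}/h_i$ are bounded,
\item there is a constant $C\ge0$ with $v(F_i(\xi))\ge d_ih_{i+1}+d_{i+1}h_i-C$ for all $i$.
\end{enumerate}
We call the $d_i$ the \emph{degrees} of the chain and set $\sigma:=\liminf_{i\to\infty}h_i/h_{i+1}>0$.
\end{Definition}

For the rest of this section we fix a chain for $\xi$ and assume that $\xi$ is not algebraic of degree at most $n$.

\begin{Lemma}\label{LemmaProduct}
Let $a\ge1$ and $h$ be integers with $ad_i\le n$ and $h\ge ah_i$. Then
\[
\mu_n(h)-(n+1)h\;\ge\;a\,\Bigl(d_i(h_{i+1}-h)+(ad_i+d_{i+1}-n-1)\,h_i-C\Bigr)\,.
\]
\end{Lemma}

\begin{proof}
By Lemma~\ref{LemmaMu} there is a non-zero $S\in V(n-ad_i,\,h-ah_i)$ with $v(S(\xi))\ge(n+1-ad_i)(h-ah_i)$. The product $F_i^aS$ is a non-zero element of $V(n,h)$. Therefore
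\[
\mu_n(h)\;\ge\;a\,(d_ih_{i+1}+d_{i+1}h_i-C)+(n+1-ad_i)(h-ah_i)\,,
\]
and subtracting $(n+1)h$ gives the assertion.
\end{proof}

\begin{Proposition}\label{PropChain}
Assume that $d_i\le n$ for all $i$.
\begin{enumerate}
\item If $\delta\ge1$ and $d_i+d_{i+1}\ge n+1+\delta$ for all $i$, then $\hw_n(\xi)\ge n+\delta\sigma$.
\item If for all $i$ the degree $d_i$ is at least $2$ and divides $n$, and $h_{i+1}\ge(n+1)h_i$, then $\hw_n(\xi)\ge n+\sigma$.
\end{enumerate}
\end{Proposition}

\begin{proof}
For large $h$ choose $i$ with $h_i\le h<h_{i+1}$. Then $i\to\infty$ as $h\to\infty$, and we may assume $h_i\ge C$.

\smallskip\noindent
1. Lemma~\ref{LemmaProduct} with $a=1$ gives $\mu_n(h)-(n+1)h\ge\delta h_i-C$. Thus
\[
\frac{\mu_n(h)}{h}\;\ge\;n+1+\frac{\delta h_i-C}{h_{i+1}}\,,
\]
and we conclude by Lemma~\ref{LemmaMu}.

\smallskip\noindent
2. In the same way it suffices to prove $\mu_n(h)-(n+1)h\ge h_i-C$. If $d_ih\ge nh_i$ we apply Lemma~\ref{LemmaProduct} with $a=n/d_i$. The bracket there is at least $(d_{i+1}-1)h_i-C\ge h_i-C$. If $d_ih<nh_i$ we take $a=1$. Then the bracket is at least
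\[
2(n+1)h_i-nh_i+(3-n)h_i-C\;=\;5h_i-C\,.\qedhere
\]
\end{proof}

\section{Binomial series}

If $c$ is a power of $p$ then $u^c=1+x^c$. So the homomorphism $m\mapsto u^m$ extends continuously from $\Z$ to $\Z_p$. Its values are the \emph{binomial series}
\[
u^\omega\;=\;\sum_{i\ge0}\binom{\omega}{i}x^i\;\in\;\Fp[[x]]\qquad(\omega\in\Z_p)\,.
\]
If $\omega=c\eta$ with $\eta\in\Z_p^\times$ then $u^\omega=1+\eta x^c+\ldots$\,. Hence $v(u^\omega-1)=|\omega|_p^{-1}$ for $\omega\ne0$. In this section we fix $\omega\in\Z_p$ and put $\xi=u^\omega$.

\begin{Definition}
For $0\ne(j,m)\in\Z^2$ we define the \emph{binomial}
\[
B_{j,m}\;:=\;X^{j^+}u^{m^+}-X^{j^-}u^{m^-}\;\in\;V(|j|,|m|)\,,
\]
where $r^\pm:=\max(\pm r,0)$. For a power $c$ of $p$ we set
\[
\Lambda_c\;:=\;\{\,(j,m)\in\Z^2:\ j\omega+m\in c\Z_p\,\}\,.
\]
\end{Definition}

The subgroup $\Lambda_c$ has index $c$ in $\Z^2$. Since $B_{j,m}(\xi)$ equals $u^{j\omega+m}-1$ up to a unit of $\cO$, we have
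\begin{equation}\label{EqBinomial}
v\bigl(B_{j,m}(\xi)\bigr)\;=\;|j\omega+m|_p^{-1}\qquad\text{if }j\omega+m\ne0\,.
\end{equation}

\begin{Lemma}\label{LemmaCosets}
Let $G=\sum_{j,m\ge0}g_{j,m}X^ju^m\in\Fq[x,X]$ and let $c$ be a power of $p$. Then $v(G(\xi))\ge c$ if and only if the sum of the $g_{j,m}$ over every coset of $\Lambda_c$ is zero.
\end{Lemma}

\begin{proof}
The ring $\cO/x^c\cO=\Fq[u]/(u^c-1)$ has the basis $1,u,\ldots,u^{c-1}$. The image of $\xi^ju^m$ in it is the basis element $u^r$ with $r\equiv j\omega+m\pmod c$.
\end{proof}

The transcendence statement in the next corollary is due to Mend\`es France and van der Poorten \cite{MP}.

\begin{Corollary}\label{CorDegree}
If $\omega\notin\Q$ then $\xi$ is transcendental. If $\omega=a/N$ in lowest terms with $N>0$, then $\xi$ is algebraic of degree $N$.
\end{Corollary}

\begin{proof}
Let $0\ne G\in V(n,h)$ and assume that $j\omega\notin\Z$ for $1\le j\le n$. Then the numbers $j\omega+m$ with $0\le j\le n$ and $0\le m\le h$ are distinct. They remain distinct modulo a large power $c$ of $p$, and so $G(\xi)\ne0$ by Lemma~\ref{LemmaCosets}. This proves the first assertion and the lower bound for the degree in the second. The upper bound follows from $\xi^N=u^a\in K$.
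\end{proof}

Lemma~\ref{LemmaCosets} also yields upper bounds for the uniform exponent.

\begin{Lemma}\label{LemmaUpper}
Let $\xi$ not be algebraic of degree at most $n$, where $n\ge1$. Let $\eps=\pm1$, and let $d\ge1$ and $0<h<h'$ be integers for which $c:=nh'+dh$ is a power of $p$. Assume that $|\eps n\omega+h|_p=1/c$ and $(-\eps d,h')\in\Lambda_c$. Then
\[
\mu_n(h'-1)\;\le\;c+h'-1-h\,.
\]
\end{Lemma}

\begin{proof}
The vectors $(\eps n,h)$ and $(-\eps d,h')$ lie in $\Lambda_c$ and have determinant $\eps c$. So they form a basis of $\Lambda_c$. Suppose that
\[
(j,m)\;=\;\alpha\,(\eps n,h)+\beta\,(-\eps d,h')\qquad(\alpha,\beta\in\Z,\ \beta\ge0)
\]
satisfies $|j|\le n$ and $|m|<h'$. If $\beta\ge1$, the bound on $m$ forces $\alpha\le-1$, and then $|j|\ge n+d$, which is excluded. Hence $\beta=0$ and $|\alpha|\le1$. Thus a coset of $\Lambda_c$ meets the rectangle $[0,n]\times[0,h'-1]$ in at most two points, and two such points differ by $\pm(\eps n,h)$.

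Now let $0\ne G\in V(n,h'-1)$. If $v(G(\xi))<c$ there is nothing to prove. Otherwise Lemma~\ref{LemmaCosets} shows that $G=f\cdot B_{\eps n,h}$ with a non-zero $f\in\Fq[u]=\Fq[x]$ of degree at most $h'-1-h$. By (\ref{EqBinomial}) we get $v(G(\xi))=c+v(f)\le c+h'-1-h$.
\end{proof}

\section{Chains of binomials}

We now construct exponents $\omega$ for which $u^\omega$ has a chain with two prescribed degrees. The construction depends on the following data:
\begin{itemize}
\item relatively prime integers $d,d'\ge2$, both prime to $p$,
\item a power $Q>1$ of $p$ with $Q\equiv1\pmod{dd'}$,
\item a bounded sequence $(s_i)_{i\ge0}$ of positive integers.
\end{itemize}
Put $d_i:=d$ for even $i$ and $d_i:=d'$ for odd $i$. Put $c_{-1}:=Q$ and $c_i:=Q^{s_i}c_{i-1}$ for $i\ge0$. Let $y_0$ be the integer with $0<y_0<dd'$ which is congruent to $1$ modulo $d$ and divisible by $d'$. We define
\begin{equation}\label{EqOmega}
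\omega\;:=\;\frac{y_0-c_0+c_1-c_2+c_3-\ldots}{dd'}\;\in\;\Z_p\,.
\end{equation}

\begin{Proposition}\label{PropBinomial}
Let $\xi=u^\omega$ with $\omega$ as in {\rm(\ref{EqOmega})}.
\begin{enumerate}
\item There is a chain for $\xi$ with the degrees $d_i$ and with $h_{i+1}/h_i>(Q-1)\,d_{i+1}/d_i$ for all $i$.
\item For fixed $d,d',Q$, different sequences $(s_i)$ give different series $\xi$. The series $\xi$ is algebraic if and only if $(s_i)$ is eventually periodic.
\item If $\xi$ is algebraic, its degree is at least $2Q$.
\end{enumerate}
\end{Proposition}

\begin{proof}
1. Define $y_{i+1}:=c_i-y_i$ for $i\ge0$. We have $y_0<dd'<c_{-1}$, and all $c_i$ are congruent to $1$ modulo $dd'$. So by induction
\[
0<y_i<c_{i-1}\,,\qquad y_i\equiv1\pmod{d_i}\,,\qquad y_i\equiv0\pmod{d_{i+1}}\,.
\]
Hence $h_i:=y_i/d_{i+1}$ is a positive integer. As $d_{i+2}=d_i$ we obtain
\begin{equation}\label{EqTight}
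d_ih_{i+1}+d_{i+1}h_i\;=\;y_{i+1}+y_i\;=\;c_i\,.
\end{equation}
From $c_i\ge Qc_{i-1}>Qy_i$ we get $y_{i+1}>(Q-1)y_i$. This is the asserted lower bound for $h_{i+1}/h_i$, and it exceeds $1$ because $Q-1\ge dd'$. For $i\ge1$ we have $y_i>c_{i-1}-c_{i-2}\ge c_{i-1}/2$ and therefore $y_{i+1}/y_i<2Q^{s_i}$. So the ratios $h_{i+1}/h_i$ are bounded.

The integers $(-1)^iy_i$ are the partial sums of the numerator in (\ref{EqOmega}). More precisely,
\[
dd'\omega-(-1)^iy_i\;=\;\sum_{m\ge i}(-1)^{m+1}c_m\,.
\]
Dividing by the $p$-adic unit $d_{i+1}$ we find
\begin{equation}\label{EqContact}
\bigl|\,d_i\,\omega-(-1)^ih_i\,\bigr|_p\;=\;1/c_i\,.
\end{equation}
Put $F_i:=X^{d}-u^{h_i}$ for even $i$ and $F_i:=u^{h_i}X^{d'}-1$ for odd $i$. Then $F_i\in V(d_i,h_i)$, and $v(F_i(\xi))=c_i$ by (\ref{EqBinomial}) and (\ref{EqContact}). By (\ref{EqTight}) this is a chain with $C=0$.

\smallskip\noindent
2. We have $dd'\omega-y_0=\sum_{m\ge0}c_{2m}(Q^{s_{2m+1}}-1)$. The expansion of this number in base $Q$ consists of $1+s_0$ digits $0$, followed by $s_1$ digits $Q-1$, then $s_2$ digits $0$, and so on. So $\omega$ determines $(s_i)$, and $\omega$ is rational exactly when $(s_i)$ is eventually periodic. The assertion follows from the injectivity of $\omega\mapsto u^\omega$ and Corollary~\ref{CorDegree}.

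\smallskip\noindent
3. Let $\omega=a/N$ in lowest terms with $N>0$. By (\ref{EqContact}) the integer $d_ia-(-1)^iNh_i$ is a non-zero multiple of $c_i$. Therefore
\[
2Qh_i\;\le\;Qy_i\;<\;c_i\;\le\;Nh_i+d_i|a|\,.
\]
Letting $i\to\infty$ gives $N\ge2Q$, and $N$ is the degree of $\xi$ by Corollary~\ref{CorDegree}.
\end{proof}

\begin{Theorem}\label{ThmMain}
Let $n\ge5$, or let $n\ge3$ and $p\ge5$. Then the inequality $\hw_n(\xi)>n$ holds for uncountably many transcendental $\xi\in\Fp[[1/t]]$, and for infinitely many algebraic $\xi\in\Fp[[1/t]]$ of degree larger than $n$.
\end{Theorem}

\begin{proof}
First let $(n,p)\ne(6,5)$. We choose $d$ and $d'$ according to the following table.
\[
\begin{array}{l|l}
\text{case} & (d,d')\\ \hline
p\nmid n(n-1) & (n,\,n-1)\\
p\mid n,\ p\text{ odd} & (n-1,\,n-2)\\
p\mid n,\ p=2 & (n-1,\,n-3)\\
p\mid n-1,\ n\text{ odd} & (n,\,n-2)\\
p\mid n-1,\ n\text{ even} & (n-2,\,n-3)
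\end{array}
\]
By our hypotheses $n$ is at least $3,5,6,5,8$ in the five respective cases, and $p$ is odd in the last one. So in every case $d$ and $d'$ are relatively prime, are prime to $p$, and satisfy
\[
2\le d'<d\le n\qquad\text{and}\qquad d+d'\ge n+2\,.
\]
Fix a power $Q>1$ of $p$ with $Q\equiv1\pmod{dd'}$. Let $(s_i)$ be any sequence with values in $\{1,2\}$ and let $\xi$ be the series of Proposition~\ref{PropBinomial}. It is not algebraic of degree at most $n$, because $2Q>d+d'>n$. Part 1 of Proposition~\ref{PropChain} gives $\hw_n(\xi)\ge n+\sigma>n$.

For $(n,p)=(6,5)$ we take $(d,d')=(3,2)$ and $Q=25$, and again $s_i\in\{1,2\}$. Then $2Q>6$ and $h_{i+1}/h_i>16$. Now part 2 of Proposition~\ref{PropChain} gives $\hw_6(\xi)>6$.

In both situations infinitely many of the sequences $(s_i)$ are eventually periodic and uncountably many are not. So the theorem follows from part 2 of Proposition~\ref{PropBinomial}.
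\end{proof}

\begin{Example}\label{Ex7}
Let $p=Q=7$, let $(d,d')=(3,2)$, and let all $s_i$ be $1$. Then $y_0=4$, $c_i=7^{i+2}$ and $\omega=\frac16\bigl(4-\frac{49}{8}\bigr)=-\frac{17}{48}$. The chain for $\xi=u^{-17/48}$ begins with
\[
X^3-u^2\,,\qquad u^{15}X^2-1\,,\qquad X^3-u^{149}\,,\qquad u^{701}X^2-1\,,
\]
and these polynomials vanish at $\xi$ to the orders $7^2,7^3,7^4,7^5$. In general $h_i=(7^{i+2}-17)/16$ for even $i$ and $h_i=(7^{i+2}+17)/24$ for odd $i$. So $h_i/h_{i+1}$ tends to $\frac{3}{14}$ along the even and to $\frac{2}{21}$ along the odd indices. For even $i$, Lemma~\ref{LemmaUpper} with $\eps=-1$ gives $\mu_3(h_{i+1}-1)\le4h_{i+1}+h_i-1$. Together with Proposition~\ref{PropChain} we obtain
\[
3+\tfrac{2}{21}\;\le\;\hw_3(\xi)\;\le\;3+\tfrac{3}{14}\,.
\]
\end{Example}

\section{Even degrees}\label{SectEven}

Theorem~\ref{ThmMain} omits $n=2$, and for $p\le3$ it omits $n=3$ and $n=4$. The even ones among these degrees can be reached with Sturmian continued fractions. The following lemma is the power series version of a construction of Roy \cite{Roy} and of Bugeaud and Laurent \cite{BL}. We include its short proof.

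\begin{Lemma}\label{LemmaSturm}
For every integer $s\ge2$ there are uncountably many $\xi\in\Fp[[x]]$ which have a chain with $d_i=2$ and $h_{i+1}\ge sh_i$ for all $i$.
\end{Lemma}

\begin{proof}
Choose $s_i\in\{s,s+1\}$ for $i\ge0$. We form words in the two letters $t$ and $t+1$ by
\[
W_{-1}:=(t+1)\,,\qquad W_0:=(t)\,,\qquad W_{i+1}:=W_i^{s_i}W_{i-1}\,.
\]
The length $h_i$ of $W_i$ satisfies $s\le h_{i+1}/h_i\le s+2$ for $i\ge0$. Let $W$ be the infinite word which begins with every $W_i$, $i\ge0$. We have
\[
W_{i+1}W_i=W_i^{s_i}\,W_{i-1}W_i\qquad\text{and}\qquad W_iW_{i+1}=W_i^{s_i}\,W_iW_{i-1}\,.
\]
So by induction these two words differ exactly in their last two letters. The first one is a prefix of $W$. For $i\ge1$ the second one is a prefix of the periodic word $W_i^\infty$. Hence for $i\ge1$ the longest common prefix of $W$ and $W_i^\infty$ has length $h_{i+1}+h_i-2$. As $W$ begins with exactly $s_0$ letters $t$, this shows inductively that $W$ determines $(s_i)$.

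Consider the continued fractions $\xi:=[0;W]$ and $\alpha_i:=[0;W_i^\infty]$ for $i\ge1$. All their partial quotients have degree one. So the $m$-th convergent $f_m/g_m$ of $\xi$ satisfies $\deg f_m<\deg g_m=m$ and $v(\xi-f_m/g_m)=2m+1$, and likewise for $\alpha_i$. Taking $m=h_{i+1}+h_i-2$ we get
\[
v(\xi-\alpha_i)\;\ge\;2h_{i+1}+2h_i-3\,.
\]
For $m=h_i$ the periodicity of $\alpha_i$ means $\alpha_i=(f_m+\alpha_if_{m-1})/(g_m+\alpha_ig_{m-1})$. Thus $\alpha_i$ is a root of
\[
F_i\;:=\;x^m\bigl(g_{m-1}X^2+(g_m-f_{m-1})X-f_m\bigr)\;\in\;V(2,h_i)\,.
\]
Since $\xi$, $\alpha_i$ and the coefficients of $F_i$ lie in $\cO$, we have $v(F_i(\xi))\ge v(\xi-\alpha_i)$. So after a shift of the index the $F_i$ form a chain with $C=3$.
\end{proof}

\begin{Theorem}\label{ThmAll}
Let $n\ge2$, and assume $p\ge5$ if $n=3$. Then there are uncountably many transcendental $\xi\in\Fp[[1/t]]$ with $\hw_n(\xi)>n$.
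\end{Theorem}

\begin{proof}
For odd $n$ this is contained in Theorem~\ref{ThmMain}. For even $n$ take the series of Lemma~\ref{LemmaSturm} with $s=n+1$. Only countably many of them are algebraic, and part 2 of Proposition~\ref{PropChain} applies to all the others.
\end{proof}

\noindent{\it Remark.}
For $n=3$ our construction needs the degrees $3$ and $2$, and both have to be prime to $p$. We do not know whether $\hw_3(\xi)>3$ can occur in characteristic $2$ or $3$.

\section{An excess proportional to the degree}

The excess obtained so far is small, because the ratios $h_{i+1}/h_i$ are large. For special degrees one can arrange a good binomial for every single power of $p$.

Let $\ell\ge4$ be even and put
\[
N:=p^\ell+1\,,\qquad b:=\frac{p^{\ell-1}+1}{p+1}\,,\qquad n:=\frac{p^\ell+p^{\ell-1}-p^{\ell-2}+1}{p+1}\,.
\]

\begin{Lemma}\label{LemmaOrbit}
The numbers $b$ and $n$ are positive integers with $pn+b=N$, and $b$ is prime to $N$. For every $e\ge0$ there is a unique integer $J_e$ with $J_e\equiv p^eb\pmod N$ and $0<|J_e|\le n$. If $e\equiv-1\pmod\ell$ then $J_e=\eps n$ and $J_{e+1}=-\eps b$ for a sign $\eps$.
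\end{Lemma}

\begin{proof}
For $0\le i<\ell$ set
\[
j_i\;:=\;\frac{N+(p-1)(-p)^i}{p+1}\,.
\]
These are integers, because $N\equiv2$ and $(p-1)(-p)^i\equiv-2$ modulo $p+1$. The smallest of them is $j_{\ell-1}=b$ and the largest is $j_{\ell-2}=n$. Directly from the definition,
\[
j_0=pb\qquad\text{and}\qquad pj_i+j_{i+1}=N\quad\text{for }0\le i\le\ell-2\,.
\]
In particular $pn+b=N$. So $2n<N$, which gives the uniqueness of $J_e$. The displayed relations also show that $p^eb\equiv\pm j_i\pmod N$ whenever $i\equiv e-1\pmod\ell$. This gives the existence of $J_e$, and $|J_e|=n$ for $e\equiv-1\pmod\ell$. The formula for $J_{e+1}$ follows from $pn\equiv-b\pmod N$.

Finally, a common divisor of $b$ and $N$ divides $p(p+1)b-N=p-1$. It then divides $2$, since $N\equiv2\pmod{p-1}$. But $b=1-p+\ldots+p^{\ell-2}$ is odd.
\end{proof}

\begin{Theorem}\label{ThmLinear}
Let $a$ be the integer with $0<a<N$ and $ab\equiv1\pmod N$. Then $\xi=(1+1/t)^{a/N}$ is algebraic of degree $N$, and
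\[
\hw_n(\xi)\;=\;p^{\ell-1}\,.
\]
Moreover, $\hw_{n+r}(\xi)\ge p^{\ell-1}+(1-\frac1p)\,r$ for all integers $r$ with $0\le r<N-n$.
\end{Theorem}

\begin{proof}
Put $\omega=a/N$. The degree of $\xi$ is given by Corollary~\ref{CorDegree}. Since $J_ea\equiv p^e\pmod N$, the number $m_e:=(p^e-J_ea)/N$ is an integer. It satisfies
\begin{equation}\label{EqMe}
J_e\,\omega+m_e\;=\;p^e/N\qquad\text{and}\qquad|m_e-p^e/N|\;\le\;n\,.
\end{equation}
From now on let $e$ be large, so that $0<m_e<m_{e+1}$. The binomial $B_{J_e,m_e}$ lies in $V(n,m_e)$, and by (\ref{EqBinomial}) its value at $\xi$ has valuation $p^e$.

Let $m_e\le h<m_{e+1}$. We multiply this binomial by the element of $V(r,h-m_e)$ provided by Lemma~\ref{LemmaMu} and obtain
\[
\mu_{n+r}(h)\;\ge\;p^e+(r+1)(h-m_e)\,.
\]
As $r+1<N$, the difference $p^e-(r+1)m_e$ is positive for large $e$. Therefore
\[
\frac{\mu_{n+r}(h)}{h}\;\ge\;r+1+\frac{p^e-(r+1)m_e}{m_{e+1}}\,.
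\]
By (\ref{EqMe}) the right hand side tends to $r+1+(N-r-1)/p$. Since $(N-1)/p=p^{\ell-1}$, Lemma~\ref{LemmaMu} gives the asserted lower bound for $\hw_{n+r}(\xi)$.

It remains to bound $\hw_n(\xi)$ from above. Let $e\equiv-1\pmod\ell$, so that $J_e=\eps n$ and $J_{e+1}=-\eps b$. Then (\ref{EqMe}) shows that $|\eps n\omega+m_e|_p=p^{-e}$, that $(-\eps b,m_{e+1})\in\Lambda_{p^e}$, and that
\[
n\,m_{e+1}+b\,m_e\;=\;\frac{(pn+b)\,p^e}{N}\;=\;p^e\,.
\]
So Lemma~\ref{LemmaUpper} applies and yields $\mu_n(m_{e+1}-1)\le p^e+m_{e+1}-1-m_e$. Letting $e\to\infty$ in its residue class we conclude
\[
\hw_n(\xi)\;\le\;\lim_{e\to\infty}\frac{p^e-m_e}{m_{e+1}-1}\;=\;\frac{N-1}{p}\;=\;p^{\ell-1}\,.\qedhere
\]
\end{proof}

\begin{Corollary}\label{CorLinear}
For $m\ge1$ let $\widehat W_m$ be the supremum of $\hw_m(\xi)$ over all $\xi\in\Fq((1/t))$ which are not algebraic of degree at most $m$. Then
\[
\limsup_{m\to\infty}\frac{\widehat W_m}{m}\;\ge\;1+\frac{1}{p^2+p-1}\,.
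\]
\end{Corollary}

\begin{proof}
For $\ell\to\infty$ the ratio $p^{\ell-1}/n$ tends to $(p^2+p)/(p^2+p-1)$.
\end{proof}

\begin{Example}
In characteristic $2$ the values $\ell=4$ and $\ell=6$ give
\[
\hw_7\bigl((1+1/t)^{6/17}\bigr)=8\qquad\text{and}\qquad\hw_{27}\bigl((1+1/t)^{6/65}\bigr)=32\,.
\]
In characteristic $3$ the value $\ell=4$ gives $\hw_{25}\bigl((1+1/t)^{47/82}\bigr)=27$.
\end{Example}

\end{document}
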